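\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{RestateMain}{Theorem~\ref{theo:main}}
\newtheorem*{RestateList}{Theorem~\ref{theo:list}}
\newtheorem*{RestateRed}{Theorem~\ref{theo:reduction}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pl}{{\oplus}}
\newcommand{\mi}{{\ominus}}
\newcommand{\wt}[1]{\lVert #1\rVert}

\title{Explicit Universal Traversal Sequences\\ of Nearly Cubic Length for Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the two edges leaving each vertex of a cycle are marked, arbitrarily, with the two letters of a binary alphabet, then every word determines a walk from every vertex. A word is a \emph{universal traversal sequence} for $n$-cycles if this walk always visits all $n$ vertices. It has been known since 1979 that a random word of length $O(n^3)$ has this property. The shortest explicit sequences known, due to Kouck\'y (2001), have length $O(n^{4.03})$. We close the gap between the two exponents by constructing, in logarithmic space, universal traversal sequences for $n$-cycles of length $n^{3+o(1)}$. Our sequence is a concatenation of $n^{1+o(1)}$ words of length $n^{2+o(1)}$, at least half of which succeed on any given cycle.
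\end{abstract}

\section{Introduction}
\label{sec:intro}
A traveller stands at a vertex of a cycle. At every vertex, the two outgoing edges are signposted $\pl$ and $\mi$; but nobody has coordinated the signposts, so that $\pl$ may mean clockwise at one vertex and anticlockwise at the next. The traveller cannot recognize vertices and does not know by which edge he arrived. All he can do is follow a list of signs fixed in advance. A list which takes him to every vertex, however the signposts are placed and wherever he starts, is called a \emph{universal traversal sequence}. For cycles with $n$ vertices, a list of $O(n^3)$ coin tosses will almost certainly do. Can we do as well without the coin? We show that we can, up to a factor of $n^{o(1)}$.

The construction rests on the fact that travellers who follow the same word tend to meet, and thereafter stay together. Hence there are few places at which a given word can end. By reading that word alternately backwards and forwards, we can move between these places as if they formed a shorter cycle. With a suitable random word, this shrinks the cycle by a factor of about $q$, and slows the traveller down by a factor of about $q^2$, provided that a stretch of $j$ consistently signposted vertices is counted as having size $\sqrt j$. We then show that about $q$ fixed choices can stand in for the random one. Trying all of them, and recursing, gives the exponent~3.

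\section{Principal results}
\label{sec:results}
Words are over the alphabet $\{\pl,\mi\}$, whose letters we identify with the numbers $+1$ and $-1$. The length of a word $w$ is denoted $|w|$, and all intervals are intervals of integers. A \emph{labelling} is a function $\lambda\colon\Z\to\{+1,-1\}$. Given a labelling, a letter $a$ acts on the \emph{vertices} $x\in\Z$ by
\[
x\cdot a=x+a\lambda(x),
\]
and a word acts letter by letter, from left to right. The vertices passed through form the \emph{walk} of that word from $x$. A signposted $n$-cycle unrolls to a labelling with period $n$. Accordingly, a \emph{universal traversal sequence for $n$-cycles} is a word whose walk from $0$ meets every residue class modulo $n$, in every labelling with period $n$. Our principal result is as follows.

\begin{theorem}
\label{theo:main}
There is a deterministic algorithm which, given $n$, uses space $O(\log n)$ and prints a universal traversal sequence for $n$-cycles of length $n^{3+o(1)}$.
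\end{theorem}

Universal traversal sequences were proposed by Cook, and shown to exist with polynomial length by Aleliunas, Karp, Lipton, Lov\'asz and Rackoff~\cite{akllr}. For cycles, their probabilistic argument gives length $O(n^3)$: every $O(n^2)$ random letters halve the probability of failure, and there are only $2^n$ labellings. The first explicit constructions for cycles, by Bridgland~\cite{bridgland} and by Bar-Noy, Borodin, Karchmer, Linial and Werman~\cite{bbklw}, had superpolynomial length. Istrail~\cite{istrail} achieved length $O(n^{4.76})$, and Kouck\'y~\cite{koucky} length $O(n^{4.03})$, both in logarithmic space. The latter is, to our knowledge, the best previous bound.

General results on derandomization do not give Theorem~\ref{theo:main}. Nisan's generator~\cite{nisan} yields length $n^{O(\log n)}$. The sequences of Reingold~\cite{reingold} require either a consistent labelling or knowledge of the edge of arrival. The equality $\mathsf{L}=\mathsf{BPL}$, announced in~\cite{bpl}, concerns algorithms which can read their input, and does not in itself supply a short word serving all labellings. We do not claim that the exponent 3 is optimal; for lower bounds, see~\cite{bbklw,tompa,busstompa}.

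It is more convenient to work with paths than with cycles. A \emph{chain} $u$ is a finite, possibly empty, interval whose vertices carry labels $\pm1$. We identify chains that differ by an \emph{even} translation, so that every vertex has a definite parity. The number of vertices is denoted $|u|$, and we write $u=u_1u_2$ if $u$ can be cut into the chains $u_1$ and $u_2$. A word \emph{clears} $u$ if its walk from every even vertex of $u$ leaves $u$ at some time. Theorem~\ref{theo:main} will follow from a more informative statement.

\begin{theorem}
\label{theo:list}
For every $\epsilon>0$, there is a deterministic algorithm which, given $n$, uses space $O(\log n)$ and prints a list of $O(n^{1+\epsilon})$ words, each of even length $O(n^{2+\epsilon})$, such that every chain with at most $n$ vertices is cleared by at least half of them.
\end{theorem}

Thus $(1+\epsilon)\log_2 n+O(1)$ random bits suffice to cover any cycle, with probability at least $1/2$, almost as fast as a random walk does.

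The proof follows the general plan of Istrail and Kouck\'y: simulate a walk on a smaller instance, and recurse. A \emph{reduction} is a pair $(\Gamma,\Phi)$, where $\Gamma$ maps chains to chains and $\Phi$ maps words to words, such that $\Phi(w)$ clears $u$ whenever $w$ clears $\Gamma(u)$. A \emph{cell} of a chain or labelling is a maximal interval on which the label is constant. We write $c(u)$ for the number of cells of $u$, and define the \emph{weight} $\wt u$ to be the sum of the square roots of their lengths. Evidently,
\[
c(u)\le\wt u\le|u|\le\wt u^2 .
\]

Given an integer $K\ge1$, call a cell of $u$ \emph{inner} if there are at least $K$ other cells on each side of it. Call a reduction \emph{$K$-local} if the following two conditions hold. First, $\Gamma(u)$ is obtained by replacing each cell of $u$ with a possibly empty chain having the same constant label. Second, the replacement of an inner cell, including the parities of its vertices, depends only on the chain formed by that cell and the $K$ vertices on each side. For such a reduction, $\Gamma^\circ(u)$ denotes the part of $\Gamma(u)$ which replaces the inner cells. Most of our work goes into the following theorem.

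\begin{theorem}
\label{theo:reduction}
There is a constant $C\ge1$ with the following property. For every $M\ge1$, writing $q=2^M$, there exist an integer $K$ and a probability distribution on a finite set of $K$-local reductions $(\Gamma,\Phi)$ such that:
\begin{enumerate}[\upshape(i)]
\item $|\Phi(w)|$ is always even, and $|\Phi(w)|+1\le CM^5q^2(|w|+1)$;
\item a cell of length $j$ is always replaced by at most $j/q^2+7$ vertices;
\item $\E\wt{\Gamma^\circ(u)}\le CM^3\wt u/q$ for every chain $u$.
\end{enumerate}
\end{theorem}

Sections~\ref{sec:reductions}--\ref{sec:thinning} prove Theorem~\ref{theo:reduction}, and Section~\ref{sec:derand} deduces the other two theorems. We use no results from the literature, but two ingredients have antecedents. Lemma~\ref{lma:dual}(ii) is an instance of the duality for monotone processes of Siegmund~\cite{siegmund}, in the pathwise form of Clifford and Sudbury~\cite{cs}; it is familiar from systems of coalescing random walks~\cite{tw}. The device of shortening a long cell by repeating letters, used in Lemma~\ref{lma:reduction}, is akin to the contractions of runs in~\cite{istrail,koucky}.

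\section{The reduction defined by a word}
\label{sec:reductions}
In this section, we associate a local reduction with every word of positive even length. We begin with some terminology, relative to a fixed labelling $\lambda$. Replacing $\lambda(x)$ by $-\lambda(-x)$ reflects all walks in the origin, so we may often assume by symmetry that a given label is $+1$.

Let $z^*$ be the word obtained from $z$ by reversing it and negating every letter. If $|z|$ is even, the \emph{image} of $z$ is
\[
I(z)=\{x\cdot z\mid x\text{ even}\}.
\]
This is a set of even integers, unbounded in both directions, whose elements we call \emph{points}. If $|z'|$ is also even, then $I(z'z)\subseteq I(z)$. A \emph{gap} of $I(z)$ is the set of odd integers between two consecutive points.

\begin{lemma}
\label{lma:dual}
Let $z$ be a word.
\begin{enumerate}[\upshape(i)]
\item If $x\le x'$ have the same parity, then $x\cdot z\le x'\cdot z$.
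\item If $x+|z|$ and $y$ have different parities, then $x\cdot z<y$ if and only if $x<y\cdot z^*$.
\item Let $|z|$ be even, and let $x<x'$ be consecutive points of $I(z)$. Then $d=y\cdot z^*$ is the same for all $y$ in the gap between them, and $(d-1)\cdot z=x$, $(d+1)\cdot z=x'$. Hence $y\cdot z^*az$ equals $x'$ if $a=\lambda(d)$, and equals $x$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) and (ii), it suffices by induction to consider a single letter $a$. Distinct integers of the same parity differ by at least 2, which gives (i). In (ii), $x$ and $y$ now have the same parity. If $x\ne y$, both conditions say that $x<y$; if $x=y$, both say that $a\lambda(x)=-1$. For (iii), part (ii) shows that the even $t<d$ are exactly those with $t\cdot z\le x$. This determines the odd number $d$, and the rest follows from (i).
\end{proof}

We call $\lambda(d)$ the \emph{orientation} of the gap. Thus, on each gap, one of the words $z^*\pl z$ and $z^*\mi z$ rounds up to $I(z)$, and the other rounds down.

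Next, consider powers of a letter. Once the walk of such a power crosses from one cell into another, it oscillates across that boundary for ever. For odd $j\ge1$ and $x\in[1,n]$, define
\begin{equation}
\label{eq:moves}
R_j(x)=\min(x+j,\,n_x),\qquad L_j(x)=\max(x-j,\,o_x),
\end{equation}
where $n_x\in\{n,n+1\}$ and $o_x\in\{0,1\}$ have parity opposite to that of $x$. We call these the right and left \emph{$j$-moves} on $[1,n]$, and define $j$-moves on other intervals by translation. If $x$ lies in a finite cell, then $x\cdot a^j$ is given by the right $j$-move on that cell when $a=\lambda(x)$, and by the left one otherwise.

A non-empty chain $u$ extends to a labelling $\lambda_u$ with period $2|u|$: follow $u$ by its reversal with all labels negated, and repeat in both directions. Every cell of $u$ is a cell of $\lambda_u$. For the rest of this section we work in $\lambda=\lambda_u$. Fix a word $Z$ of positive even length, and put
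\[
e=Z^*\pl Z,\qquad r=|e|,\qquad A=5r,\qquad Y=\mi^{2A}\pl^{A}e .
\]
Note that $r\ge5$ is odd, $|Y|=16r$, and $I(Y)\subseteq I(Z)$. The purpose of the prefix $\mi^{2A}\pl^A$ is to give the image a simple shape within each cell. Say that two points of $I(Y)$ are \emph{linked} if they lie in the same cell and are less than $r$ apart. A \emph{cluster} is a class of the equivalence relation generated by linking.

\begin{lemma}
\label{lma:clusters}
Every cell contains at most three clusters. A cluster with more than two points consists of consecutive even integers, and the gaps between them all have the same orientation.
\end{lemma}
\begin{proof}
Let the cell be $[b,b']$, with label $+1$. The letters of $e$ sum to $+1$, so on $[b+r,b'-r]$ the word $e$ adds 1 and the word $e^*$ subtracts 1. Call the first and last points of $I(Z)$ in the cell \emph{extreme}. We may assume that the cell contains a non-extreme point of $I(Y)$, since otherwise there is nothing to prove.

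Any such point has the form $y\cdot e$, where $y=x\cdot\mi^{2A}\pl^A$ and $x$ is even. Since $e$ rounds to a neighbouring point of $I(Z)$, we have $b<y<b'$. Therefore the walk of $\pl^A$ which ends at $y$ crossed no cell boundary, and began at $y-A\ge b$. If $y-A>b$, the same reasoning gives $x=y+A\le b'$. Thus
\[
b+A\le y\le\max(b+A,\ b'-A).
\]
In particular $b'-b>A$. Applying $e$ to the odd vertices of $[b+r,b'-r]$, we see that the first extreme point is at most $b+r+2$, and the last is at least $b'-r$. All non-extreme points of $I(Y)$ in the cell are at least $b+A-r$, so the first extreme point is linked to no other point.

If $b'-b<2A$, there is only one non-extreme point, and we are done. Otherwise, the non-extreme points are exactly the numbers $y+1$ with $y$ odd and in $[b+A,b'-A]$, and they are linked to neither extreme point. Finally, if $y'$ is odd and lies between two of them, then $y'\cdot Y^*=y'\cdot e^*\mi^A\pl^{2A}=y'-1+A$, which is a vertex of the cell. So its gap has orientation $+1$.
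\end{proof}

For a letter $\sigma$, write $e_\sigma=Y^*\sigma Y$. A \emph{state} is a pair $(x,\sigma)$ such that $x=y\cdot e_\sigma$ for some odd $y$. By Lemma~\ref{lma:dual}(iii), a gap of $I(Y)$ with orientation $\sigma$, lying between the points $x<x'$, gives rise to the two states $(x,-\sigma)$ and $(x',\sigma)$. We say that they \emph{flank} the gap. A point therefore carries two states if the gaps on its two sides have the same orientation, and one state otherwise.

List the states from left to right; at a point carrying two, take first the one which flanks the gap on the left. In this list, the states flanking any gap are adjacent, and the second components alternate. We may thus identify the states with the integers, in such a way that the even states are those with second component $\pl$. The states carried by a cluster form an interval, which we call a \emph{piece}.

\begin{lemma}
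\label{lma:states}
Let $s=(x,\sigma)$ be a state and $a$ a letter. Then the state $s'=(x\cdot a^re_{-\sigma},-\sigma)$ results from $s$ by an $r$-move on its piece, to the right if $a=\lambda(x)$, and to the left otherwise.
\end{lemma}
\begin{proof}
We treat the case $a=\lambda(x)$; the other is symmetric. Let $y=x\cdot a^r$. Then $s'$ is the state flanking the gap of $y$ whose parity is opposite to that of $s$. Let $k\le(r-1)/2$ be the number of points of $I(Y)$ strictly between $x$ and $y$. These points all belong to the cluster of $x$. We have $s'\le s+1+2k\le s+r$, with equality if $k=(r-1)/2$ and each of the $k$ points carries two states.

If $y$ lies beyond the cluster, then $s'$ is either the last state of the piece or its successor, in agreement with~\eqref{eq:moves}. If not, then $y=x+r$, and the cluster contains a point greater than $x+r$, so it has more than two points. By Lemma~\ref{lma:clusters}, the conditions for equality hold. Hence $s'=s+r$, and this state lies in the piece, again in agreement with~\eqref{eq:moves}.
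\end{proof}

We now define $\Phi$. Given a word $w$, let $a_1a_2a_3\cdots$ be the word $\pl^{2|w|+2}w$, and put
\begin{equation}
\label{eq:Phi}
\Phi(w)=(\pl e_{\pl})\,(a_1^re_{\mi})\,(a_2^re_{\pl})\,(a_3^re_{\mi})\cdots .
\end{equation}
This word has even length, and $|\Phi(w)|+1=O\big(|Z|\,(|w|+1)\big)$.

\begin{lemma}
\label{lma:reduction}
There is a map $\Gamma$ such that $(\Gamma,\Phi)$ is a $K$-local reduction for every $K\ge100|Z|$, and each cell $D$ of $u$ is replaced by at most
\[
\min\big(|D|/|Z|+7,\ \ 2\,|I(Z)\cap D|\big)
\]
vertices, where $I(Z)$ is computed in $\lambda_u$.
\end{lemma}
\begin{proof}
Replace each piece, having $n$ states say, by $n'$ new vertices, where $n'$ is the least integer such that $n'r\ge n$ and $n'\equiv n\pmod2$. Give these vertices the label of the cluster concerned. This produces a new labelling, whose vertices we number so that each piece and its replacement begin with the same parity. Let $\Gamma(u)$ be the part which comes from the cells of $u$. (The empty chain is mapped to itself.)

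We have $1\le n'\le n$ and $n'<n/r+2$. A cell $D$ carries at most $2|I(Z)\cap D|\le|D|+1$ states, in at most three pieces, and the stated bounds follow. The states at an even vertex $x$, and their order, are determined by the values $(x\pm1)\cdot e_\sigma$, and hence by the labels within distance $32r+2\le100|Z|$ of $x$. This gives locality.

We next compare $r$-moves on the pieces with single steps in the new labelling. Number the states of a piece $1,\dots,n$, and the vertices replacing it $1,\dots,n'$. Say that the vertex $k$ is \emph{represented} by each of
\[
1+(k-1)r\qquad\text{and}\qquad n-(n'-k)r
\]
which lies in $[1,n]$. A vertex has the same parity as the states representing it, and the end states represent the end vertices.

We claim that an $r$-move from a state representing a vertex leads to a state representing its neighbour in the same direction. By symmetry, consider $s=1+(k-1)r$. The left move gives $s-r$ if $k>1$, and gives the last state of the preceding piece if $k=1$. For the right move, there are three cases. If $k\le n'-2$, then $s+r\le n$ by the minimality of $n'$, and the move gives $s+r$. If $k=n'-1$, then $s+r$ has the parity of $n$, so the move gives $\min(s+r,n)$, which represents $n'$. If $k=n'$, then $s$ has the parity of $n$ and $s+r>n$, so the move gives the first state of the following piece. This proves the claim.

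Now suppose that $w$ clears $\Gamma(u)$, but that the walk of $\Phi(w)$ from some even vertex stays in $u$. We have $|\Gamma(u)|\le2|w|+1$, for otherwise $\Gamma(u)$ would have an even vertex too far from both ends. After the prefix $\pl e_\pl$, the walk is at an even state. By Lemma~\ref{lma:states}, each subsequent factor in~\eqref{eq:Phi} performs an $r$-move. Repeated moves in one direction leave a piece after at most $n'+1\le2|w|+2$ steps, and in doing so arrive at an end state of another piece. From then on, by the claim, the current state always represents a vertex. So, after $2|w|+2$ moves, it represents an even vertex of $\Gamma(u)$, and the remaining moves follow the walk of $w$ from that vertex. That walk leaves $\Gamma(u)$. Hence the original walk reaches a point outside $u$, a contradiction.
\end{proof}

\section{Random words whose images have few walls}
\label{sec:walls}
In view of Lemma~\ref{lma:reduction}, we want a word whose image is light. A \emph{wall} of an image is a pair of consecutive points with different labels, and a \emph{block} is a maximal set of consecutive points with the same label. In this section, we control the number of walls; the sizes of the blocks are dealt with in the next.

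Uniformly random letters cross long cells too slowly for our purposes. Instead, define a \emph{stride} to be a random word $\zeta=a^j$, where $a$ is a uniformly random letter and $j$ is an independent positive odd integer with
\[
\Pr[j>d]=1/d\qquad(d=2,4,6,\dots).
\]
In particular, $\Pr[j=1]=1/2$. The following lemma is the reason for the square root in the definition of weight.

\begin{lemma}
\label{lma:harmonic}
For every labelling whose cells are finite, there is a function $h\colon\Z\to\mathbb R$ with the following properties, where $\delta_j(x)=|h(x\cdot\pl^j)-h(x\cdot\mi^j)|$.
\begin{enumerate}[\upshape(i)]
\item For all $x$, we have $h(x)=\E\,h(x\cdot\zeta)$ and $h(x)\le h(x+2)$.
\item If $[b,b']$ is a cell of length $n$, then $h(b')-h(b-1)\le4\sqrt n$, and $\delta_j(x)\le4\sqrt n$ for all odd $j$ and all $x\in[b,b']$.
\item For all $x$, we have $\E\,\delta_j(x)^2\ge1/82$.
\end{enumerate}
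\end{lemma}
\begin{proof}
Consider one cell, numbered $[1,n]$. Independent strides eventually leave it, at $0$ or at $n+1$. For $x\in[0,n+1]$, let $h(x)$ be the probability, starting from $x$, of reaching $n+1$ before $0$, rescaled so that $h(1)=1$. Put
\[
\alpha_x=h(x+1)-h(x)\quad(0\le x\le n),\qquad \pi_x=\alpha_{x-1}+\alpha_x\quad(1\le x\le n).
\]
Then $\alpha_0=1$, and by symmetry $\alpha_n=1$. So the functions belonging to the various cells fit together, after adding constants, to form a single function on $\Z$. Driving two walks by the same strides and using Lemma~\ref{lma:dual}(i) gives $\pi_x\ge0$. This proves (i).

In what follows, all summation indices range over $[1,n]$. Let $\kappa(x,y)=1/|x-y|$ if $x-y$ is even and non-zero, and $\kappa(x,y)=0$ otherwise. By~\eqref{eq:moves}, the difference $h(R_j(x))-h(x)$ equals $\alpha_x$ plus the sum of those $\pi_y$ with $y\equiv x\pmod 2$ and $x<y<x+j$; and similarly on the left. Hence
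\begin{equation}
\label{eq:delta}
\delta_j(x)=\sum_{y\equiv x\ (\mathrm{mod}\ 2),\ |y-x|<j}\pi_y ,
\end{equation}
and the equation $h(x)=\E\,h(x\cdot\zeta)$ reads
\begin{equation}
\label{eq:harmonic}
\alpha_x-\alpha_{x-1}+\sum_{y>x}\kappa(x,y)\pi_y-\sum_{y<x}\kappa(x,y)\pi_y=0 .
\end{equation}
Put $F_x=\sum_{y\le x<y'}\kappa(y,y')\pi_y\pi_{y'}$. Multiplying~\eqref{eq:harmonic} by $\pi_x$, we obtain $\alpha_x^2-\alpha_{x-1}^2+F_x-F_{x-1}=0$. Since $\alpha_0=1$ and $F_0=0$, it follows that
\begin{equation}
\label{eq:conserved}
\alpha_x^2+F_x=1\qquad(0\le x\le n).
\end{equation}

In particular, $\pi_x\le2$. Let $H$ be the sum of the $\pi_y$ over one parity class. Some partial sum is within 1 of $H/2$. So if $H>2$, then $F_x\ge(H/2-1)^2/n$ for some $x$. By~\eqref{eq:conserved}, $H\le2+2\sqrt n\le4\sqrt n$. Together with~\eqref{eq:delta}, this bounds $\delta_j(x)$. The sum over odd $y$ is $h(n)-h(0)$ or $h(n)+1-h(0)$, so the rest of (ii) follows.

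For (iii), we first show that $\pi_y\ge\pi_{y'}/4$ for adjacent $y,y'\in[1,n]$. If $1<y<n$, then $\pi_y$ is the expectation of the non-negative quantity $h((y+1)\cdot\zeta)-h((y-1)\cdot\zeta)$, which equals $\pi_{y'}$ with probability at least $1/4$. If $y=1$, then $\pi_1=h(2)\ge h(3)/4\ge\pi_2/4$, using the normalization $h(0)=0$. The case $y=n$ is symmetric.

Now fix $x$, and compare each $y$ of the opposite parity with its neighbour in the direction of $x$. No neighbour is used more than twice, so $\sum_{|y-x|<j}\pi_y\le9\delta_j(x)$. Therefore
\[
F_x\le\E\Big(\sum_{|y-x|<j}\pi_y\Big)^2\le81\,\E\,\delta_j(x)^2 .
\]
Moreover, \eqref{eq:harmonic} and the equation $\alpha_x+\alpha_{x-1}=\pi_x$ give $2|\alpha_x|\le\E\,\delta_j(x)$. Substituting both estimates in~\eqref{eq:conserved} proves (iii).
\end{proof}

\begin{lemma}
\label{lma:walls}
Let $u$ be a non-empty chain, and let $z$ be a product of $t$ independent strides, where $t\ge2$ is even. In the labelling $\lambda_u$, the expected number of walls of $I(z)$ per period is $O(\wt u/\sqrt t)$.
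\end{lemma}
\begin{proof}
Write $z=\zeta_1\cdots\zeta_t$ and $X_s(x)=x\cdot\zeta_1\cdots\zeta_s$, and put $W=2\wt u$. Throughout, $x$ ranges over the even vertices of one period. By Lemma~\ref{lma:harmonic}, each
\[
G_s(x)=h(X_s(x+2))-h(X_s(x))
\]
is a non-negative martingale in $s$, and $\sum_xG_s(x)\le4W$. Call $x$ \emph{split} at time $s$ if $X_s(x)$ and $X_s(x+2)$ have different labels, and let $N_s$ be the number of such $x$. For even $s$, this is the number of walls of $I(\zeta_1\cdots\zeta_s)$ per period. Since $I(z)$ is contained in the image of the last $s$ strides, $\E N_t\le\E N_s$ for all even $s\le t$. It therefore suffices to prove that $\sum_{s<t}\E N_s=O(W\sqrt t)$.

Let $T=4\sqrt t$. At any time, at most $8W/T$ values of $x$ have $G_s(x)>T/2$. Also, each cell contains $X_s(x)$ for at most one split $x$, so at most $W/\sqrt t$ split $x$ have $X_s(x)$ in a cell longer than $t$. These two kinds contribute $O(W\sqrt t)$ in total. Call the remaining split $x$ \emph{active} at time $s$.

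Consider the convex function $\psi(g)=\max(T-g,0)^2$. For $0\le g\le T/2$ and $g'\ge0$, we have
\[
\psi(g')-\psi(g)-\psi'(g)(g'-g)\ge\min\big((g'-g)^2,\ T^2/4\big).
\]
Suppose that $x$ is active at time $s$, and condition on the length $j$ of the next stride. The two walks move in opposite directions, so the two possible values of $G_{s+1}(x)$ differ by at least $\delta=\delta_j(X_s(x))$. One of them thus differs from $G_s(x)$ by at least $\delta/2$; and $\delta\le T$ by Lemma~\ref{lma:harmonic}(ii). Now average over $j$. The linear term vanishes because $G_s(x)$ is a martingale, so $\psi(G_s(x))$ increases in expectation by at least $\E\,\delta^2/8\ge1/656$. When $x$ is not active, it does not decrease in expectation, by convexity. On the other hand,
\[
\sum_x\big(\psi(G_t(x))-\psi(G_0(x))\big)\le\sum_x2TG_0(x)\le8TW .
\]
Hence the expected number of pairs $(x,s)$, with $x$ active at time $s<t$, is $O(W\sqrt t)$.
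\end{proof}

\section{Thinning out the blocks}
\label{sec:thinning}
In this section, we prove Theorem~\ref{theo:reduction}. An image with few walls may still have many points: in a periodic stretch of the labelling, walks which start a period apart cannot meet. We therefore construct words which push such walks quickly to the end of the stretch. First, however, we show that the effects of several words can be combined at a cost proportional to the sum of their lengths. A \emph{fibre} of a word of even length is a maximal set of even vertices which it sends to one point. By Lemma~\ref{lma:dual}(i), a fibre consists of consecutive even integers.

\begin{lemma}
\label{lma:combine}
Let $z,P_1,\dots,P_m$ be words of even length. There is a word $Z$ of length $2|z|+2+\sum_l(2|P_l|+2)$ such that, in every labelling, $I(Z)\subseteq I(z)$ and each fibre of each $P_l$ contains at most $2m$ points of $I(Z)$.
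\end{lemma}
\begin{proof}
Let $Q_l=P_l\pl P_l^*\pl$ and $Q=Q_1\cdots Q_m$, and put $Z=\pl Q^*z^*\pl z$. Certainly, $I(Z)\subseteq I(z)$. By Lemma~\ref{lma:dual}(iii), the word $Q_l$ sends each fibre of $P_l$ to a single vertex, which either lies in that fibre or is at distance 2 from it.

Let $U$ be any finite, non-empty set of consecutive even integers. A fibre of $P_l$ which meets $U$, but contains neither its least nor its greatest element, is sent into $U$ by $Q_l$. So $U\cdot Q_l$ has at most two elements outside $U$. If $U$ is itself a fibre of $P_l$, it follows that $U\cdot Q_1\cdots Q_{l-1}$ has at most $2(l-1)$ elements outside $U$, whence $|U\cdot Q|\le2m-1$.

By Lemma~\ref{lma:dual}(iii), an odd vertex of the form $d=y\cdot Q^*$ satisfies $(d-1)\cdot Q\ne(d+1)\cdot Q$. Thus at most $2m-2$ such $d$ lie between the least and greatest elements of $U$. Every point of $I(Z)$ is obtained by rounding some such $d$ to a neighbouring point of $I(z)$. Those $d$ outside this range can contribute only the first and last points of $I(z)\cap U$.
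\end{proof}

Let $z_0,z_1,\dots,z_M$ be words of even length, each a suffix of the next, with $z_0$ empty. Write $I_i=I(z_i)$, so that $I_0\supseteq I_1\supseteq\cdots\supseteq I_M$. Define
\begin{equation}
\label{eq:push}
s_i=(\pl\,z_i^*\pl z_i)(\pl\,z_i^*\mi z_i),\qquad g_0=s_0,\qquad g_{i+1}=g_i^4s_{i+1}.
\end{equation}
The words $s_i$ and $g_i$ have even length, and send even vertices into $I_i$. For an interval $J$, let $n_i(J)$ be the number of walls of $I_i$ with both points in $J$. For $x\le x'$, put
\[
\Theta_i(x,x')=(x'-x)+\sum_{l<i}4^{l+1}n_l([x,x']).
\]
Note that $\Theta_i(x,x'')\ge\Theta_i(x,x')+\Theta_i(x',x'')$ whenever $x\le x'\le x''$.

\begin{lemma}
\label{lma:push}
Let $x\in I_i$ have label $+1$, and let $y\le\infty$ be the supremum of its block in $I_i$. Then $x\cdot g_i\ge x$, and either $x\cdot g_i\ge y$ or $\Theta_i(x,x\cdot g_i)\ge4^i$.
\end{lemma}
\begin{proof}
Let $x'$ be the point of $I_i$ following $x$. The first half of $s_i$ takes $x$ to $x$ or to $x'$. In the former case, the second half takes it to $x'$. In the latter, the second half takes it to a point which is at least $x$, and which is at least $x'$ if $\lambda(x')=+1$. Thus
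\begin{equation}
\label{eq:step}
x\cdot s_i\ge x,\qquad\text{and}\qquad x\cdot s_i\ge x'\ \text{ if }x<y .
\end{equation}
This proves the lemma for $i=0$.

Assume the lemma for $i$, and let $x$ and $y$ be as in the statement for $i+1$. Write $x_k=x\cdot g_i^k$. We have $x_1\ge x_0$, so this sequence is non-decreasing by Lemma~\ref{lma:dual}(i). If $x_4\ge y$, then $x\cdot g_{i+1}\ge y\cdot s_{i+1}\ge y$, as required. Otherwise, applying~\eqref{eq:step} to the last point of $I_{i+1}$ not exceeding $x_4$ gives $x\cdot g_{i+1}>x_4$.

Let $y_0$ be the supremum of the block of $x$ in $I_i$. If $x_4<y_0$, four applications of the inductive hypothesis give $\Theta_i(x,x_4)\ge4^{i+1}$. If $x_4\ge y_0$, then $[x,x\cdot g_{i+1}]$ contains a wall of $I_i$, which contributes $4^{i+1}$ to $\Theta_{i+1}$. In both cases, $\Theta_{i+1}(x,x\cdot g_{i+1})\ge4^{i+1}$.
\end{proof}

\begin{RestateRed}
There is a constant $C\ge1$ with the following property. For every $M\ge1$, writing $q=2^M$, there exist an integer $K$ and a probability distribution on a finite set of $K$-local reductions $(\Gamma,\Phi)$ such that:
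\begin{enumerate}[\upshape(i)]
\item $|\Phi(w)|$ is always even, and $|\Phi(w)|+1\le CM^5q^2(|w|+1)$;
\item a cell of length $j$ is always replaced by at most $j/q^2+7$ vertices;
\item $\E\wt{\Gamma^\circ(u)}\le CM^3\wt u/q$ for every chain $u$.
\end{enumerate}
\end{RestateRed}
\begin{proof}
Take $q^2$ independent strides, and for $1\le i\le M$ let $z_i$ be the product of the last $4^i$ of them. With probability at least $3/4$, no stride is longer than $4q^2$. The length of a stride, truncated at $4q^2+1$, has mean $1+\sum_{k=1}^{2q^2}1/k\le5M$. So, by Markov's inequality, the event
\[
|z_i|\le20M^24^i\qquad\text{for all }i\in[1,M]
\]
has probability at least $1/2$. We condition on this event. Only finitely many outcomes remain, and the expectation of a non-negative variable at most doubles.

Define $g_i$ by~\eqref{eq:push}. Then $|s_i|\le84M^24^i$, and hence $|g_i|\le168M^34^i$. Put $k_i=16\cdot4^{M-i}$ and $\ell=3000M^3q^2$, so that $\ell\ge q^2+k_i|g_i|$. For each $i\in[0,M]$, choose $2M$ exponents $k\in[0,k_i-1]$, uniformly and independently, and form the words
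\[
g_i^k\,\mi^{\ell}.
\]
This gives $m=2M(M+1)$ words in all. Apply Lemma~\ref{lma:combine} to them, with $z=z_M$, to obtain a word $Z$ with $q^2\le|Z|=O(M^5q^2)$. Let $(\Gamma,\Phi)$ be the reduction associated with $Z$ by Lemma~\ref{lma:reduction}, and let $K$ exceed both $\ell$ and all possible values of $100|Z|$. Then the reduction is $K$-local, and (i) and (ii) hold.

It remains to prove (iii). We may assume that $u$ has an inner cell, so that $\wt u\ge K\ge q$. We work in $\lambda_u$. By Lemma~\ref{lma:walls}, and since $n_0(u)\le c(u)$, we have
\begin{equation}
\label{eq:wallsBound}
\E\,n_i(u)=O(\wt u/2^i)\qquad(0\le i\le M).
\end{equation}
Let $B$ be a block of $I_M$ which meets $u$. Take the smallest interval containing $B$ and its neighbouring points in $I_M$, and let $J_B$ be the intersection of this interval with $u$. Let $v_B$ be the total weight of the cells which meet $J_B$, and define
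\[
\beta_B=1+\frac1q\Big(v_B+\sum_{i=0}^M2^in_i(J_B)\Big).
\]
At most $n_M(u)+1$ blocks meet $u$, and each cell, hence also each vertex, meets at most three of the intervals $J_B$. So~\eqref{eq:wallsBound} gives
\begin{equation}
\label{eq:budget}
\E\sum_B\beta_B=O(M\wt u/q).
\end{equation}
The idea is that each block $B$ retains not many more than $\beta_B^2$ points, apart from those in very long cells. By a \emph{candidate}, we mean a point of $I_M$ lying in an inner cell of length less than $q^2$.

\begin{claim}
\label{claim:targets}
Fix the strides, and let $B$ be a block of $I_M$ which meets $u$. There exist $i\in[0,M]$ and a set $V$ of at most $8\beta_B^2$ vertices such that every candidate $x\in B$ satisfies $x\cdot g_i^k\mi^\ell\in V$ for at least half of the $k\in[0,k_i-1]$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:targets}]
We omit the subscript $B$, and assume that $B$ has label $+1$. Let $i$ be the greatest element of $[0,M]$ with $2^i\beta\le q$, or 0 if there is none. In all cases, $q/2^i\le2\beta$. Call a cell \emph{long} if its length is at least $4^i$, and \emph{short} otherwise. Both $n_i(J)$ and the number of long cells meeting $J$ are at most $q\beta/2^i\le2\beta^2$.

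Let $V$ contain $y\cdot\mi^\ell$ for each $y\in J$ belonging to a wall of $I_i$. For each long cell meeting $J$, with left end $b$ say, let it also contain whichever of $b-1$ and $b$ is even. Then $|V|\le2n_i(J)+2+2\beta^2\le8\beta^2$.

Let $x\in B$ be a candidate, and let $y$ be the supremum of its block in $I_i$. Write $x_k=x\cdot g_i^k$ for $0\le k\le k_i$. This is a non-decreasing sequence of points of $I_i$. If $y$ is finite, the next point $y'$ of $I_i$ has label $-1$, so $y'\cdot g_i\le y'$ by the mirror image of Lemma~\ref{lma:push}; hence $x_k\le y'$ for all $k$. Since $x$ lies in an inner cell and $K>\ell$, the sequence also stays in $u$. It therefore stays in $J$.

If $x_k\ge y$, then $x_k$ belongs to a wall, and $x_k\cdot\mi^\ell\in V$. If $x_k<y$ and $x_k$ lies in a long cell, then that cell has label $+1$, and its left end is at distance at most $q^2+k|g_i|\le\ell$ from $x_k$. So again $x_k\cdot\mi^\ell\in V$. Call $k<k_i$ \emph{bad} if neither case applies. If $i=0$, all cells are long and no $k$ is bad. Suppose, then, that $i\ge1$, so that $\beta\le q/2^i$.

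At most one bad $k$ has $x_{k+1}\ge y$. Each long cell meets $[x_k,x_{k+1}]$ for at most one bad $k$, because its left end $b$ must then satisfy $x_k<b\le x_{k+1}$. For every other bad $k$, the interval $[x_k,x_{k+1}]$ is covered by short cells, and $\Theta_i(x_k,x_{k+1})\ge4^i$ by Lemma~\ref{lma:push}. The short cells meeting $J$ have total length at most $2^iv$, so these values of $\Theta_i$ sum to at most
\[
2^iv+\sum_{l<i}4^{l+1}n_l(J)\ \le\ 2^{i+1}q\beta\ \le\ 4\beta^2\cdot4^i .
\]
Thus the number of bad $k$ is at most $1+2\beta^2+4\beta^2\le7\cdot4^{M-i}<k_i/2$.
\end{proof}

Returning to the theorem, say that a candidate $x\in B$ is \emph{caught} if $x\cdot g_i^k\mi^\ell\in V$ for one of the $2M$ exponents $k$ chosen for $i$, where $i$ and $V$ are as in Claim~\ref{claim:targets}. The caught candidates of $B$ lie in at most $16M\beta_B^2$ fibres of our $m$ words. By Lemma~\ref{lma:combine}, at most $32Mm\beta_B^2$ of them belong to $I(Z)$. There are at most $q\wt u$ candidates altogether, and each fails to be caught with probability at most $2^{-2M}=q^{-2}$. So the number $X$ of uncaught candidates satisfies $\E X\le\wt u/q$.

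Since $I(Z)\subseteq I_M$, every cell with a non-empty replacement meets a block of $I_M$, and the replacements of the inner cells meeting any one block lie in a single cell of $\Gamma^\circ(u)$. We use the first bound of Lemma~\ref{lma:reduction} for cells of length at least $q^2$, and the second bound for the others. As the square root is subadditive, we obtain
\[
\wt{\Gamma^\circ(u)}\ \le\ \sum_B\sqrt{64Mm}\;\beta_B+\sqrt2\,X+\sqrt8\,\wt u/q .
\]
By~\eqref{eq:budget}, the right-hand side has expectation $O(M^{5/2}\wt u/q)$. This proves (iii).
\end{proof}

\section{Removing the randomness}
\label{sec:derand}
In this section, we prove Theorems~\ref{theo:list} and~\ref{theo:main}. Fix $M$, take $K$ and the distribution given by Theorem~\ref{theo:reduction}, and write
\[
\rho=CM^3/q,\qquad\Lambda=CM^5q^2 .
\]
We assume $M$ so large that $\rho<1/2$. For a sequence $\omega$ of reductions $(\Gamma_1,\Phi_1),\dots,(\Gamma_d,\Phi_d)$ from the support of the distribution, put
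\[
\Gamma_\omega=\Gamma_d\circ\cdots\circ\Gamma_1,\qquad
\Gamma^\circ_\omega=\Gamma^\circ_d\circ\cdots\circ\Gamma^\circ_1,\qquad
\Phi_\omega=\Phi_1\circ\cdots\circ\Phi_d .
\]
Then $(\Gamma_\omega,\Phi_\omega)$ is a reduction. We write $\omega|i$ for the first $i$ terms of $\omega$. Our aim is to show that about $\rho^{-d}$ fixed sequences of length $d$ perform almost as well as a random one. This is where locality is needed.

\begin{lemma}
\label{lma:local}
If $\omega$ has length at most $d$, then, for all chains $u$ and $u_1u_2$,
\begin{align*}
c(\Gamma_\omega(u))&\le c(\Gamma^\circ_\omega(u))+4Kd,\\
c(\Gamma^\circ_\omega(u_1u_2))&\le c(\Gamma^\circ_\omega(u_1))+c(\Gamma^\circ_\omega(u_2))+4Kd .
\end{align*}
\end{lemma}
\begin{proof}
Consider a single reduction and a chain $v=x_0v_1x_1v_2x_2$, where any factor may be empty. Each inner cell of $v_1$ or $v_2$ is an inner cell of $v$, and has the same replacement there. The other cells of $v$ number at most $\sum_ic(x_i)+4K$. So both $\Gamma(v)$ and $\Gamma^\circ(v)$ have the form $x_0'\Gamma^\circ(v_1)x_1'\Gamma^\circ(v_2)x_2'$, with $\sum_ic(x_i')\le\sum_ic(x_i)+4K$. Both inequalities follow by induction, starting with all the $x_i$ empty.
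\end{proof}

\begin{lemma}
\label{lma:sample}
There is a constant $C_1$, depending only on $M$, with the following property. For every $d\ge1$, there is a list $\Omega$ of $N=\lceil\rho^{-d}\rceil$ sequences of length $d$ such that, for every chain $u$,
\[
\frac1N\sum_{\omega\in\Omega}\wt{\Gamma_\omega(u)}\le C_1d^4\big(\rho^d\wt u+1\big).
\]
\end{lemma}
\begin{proof}
Choose all $Nd$ reductions independently. For $0\le i<d$ and a non-empty chain $v$, let $X(i,v)$ be the number of $\omega\in\Omega$ for which $\Gamma^\circ_{\omega|i}(v)$ is non-empty. A non-empty chain has weight at least 1. So, by Theorem~\ref{theo:reduction}(iii), $X(i,v)$ is a binomial variable with mean at most $\mu=N\rho^i\wt v$. Note that $\mu\ge\wt v$. Since $\E\exp(X(i,v))\le\exp(2\mu)$, the inequality
\begin{equation}
\label{eq:sample}
X(i,v)\le(d+6)N\rho^i\wt v
\end{equation}
fails with probability at most $\exp(-(d+4)\wt v)$.

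A chain is determined by the lengths of its cells, together with the label and parity of its first vertex. Moreover,
\[
\xi=\sum_{j\ge1}\exp\big(-(d+4)\sqrt j\big)\le\exp(-d)\int_0^\infty\exp(-4\sqrt t)\,\mathrm{d}t=\frac{\exp(-d)}8 .
\]
Hence the failure probabilities, summed over all $i$ and $v$, total at most $4d\sum_{k\ge1}\xi^k\le d\exp(-d)<1$. Fix a list $\Omega$ for which~\eqref{eq:sample} always holds.

Now let $u$ be any chain. Cut it into its cells, and join the resulting factors in adjacent pairs, for $t=\lceil\log_2N\rceil$ rounds; in each round, one factor may be left unpaired. Let $\mathcal F$ be the family of all factors occurring in this process, including the cells. Then $\sum_{v\in\mathcal F}\wt v\le(t+1)\wt u$, and at most $\wt u/N$ further joins restore $u$.

Fix $i<d$, and write $f_\omega(v)=c(\Gamma^\circ_{\omega|i}(v))$. If $v$ is a single cell, then $f_\omega(v)\le1$. By Lemma~\ref{lma:local}, the difference $f_\omega(v_1v_2)-f_\omega(v_1)-f_\omega(v_2)$ is at most $4Kd$; and it can be positive only if $f_\omega(v_1v_2)>0$. Consequently,
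\[
f_\omega(u)\le4Kd\,\Big(\big|\{v\in\mathcal F\mid f_\omega(v)>0\}\big|+\wt u/N\Big).
\]
Average over $\omega$, using~\eqref{eq:sample} and the first inequality of Lemma~\ref{lma:local}. Since $1/N\le\rho^i$ and $t=O(d)$, we get
\begin{equation}
\label{eq:cells}
\frac1N\sum_{\omega\in\Omega}c(\Gamma_{\omega|i}(u))=O\big(d^3\rho^i\wt u+d\big),
\end{equation}
with constants depending only on $M$.

Finally, Theorem~\ref{theo:reduction}(ii) shows that each single reduction satisfies $\wt{\Gamma(v)}\le\wt v/q+3c(v)\le\rho\wt v+3c(v)$. Therefore
\[
\wt{\Gamma_\omega(u)}\le\rho^d\wt u+3\sum_{i<d}\rho^{d-1-i}c(\Gamma_{\omega|i}(u)),
\]
and the lemma follows from~\eqref{eq:cells}.
\end{proof}

The list $\Omega$ is a finite object which serves chains of every length. We may therefore use it repeatedly.

\begin{RestateList}
For every $\epsilon>0$, there is a deterministic algorithm which, given $n$, uses space $O(\log n)$ and prints a list of $O(n^{1+\epsilon})$ words, each of even length $O(n^{2+\epsilon})$, such that every chain with at most $n$ vertices is cleared by at least half of them.
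\end{RestateList}
\begin{proof}
Choose $M$ so large that $\rho<1/2$ and $\log\Lambda/\log(1/\rho)<2+\epsilon$. Then choose $d$ so large that $\theta=C_1d^4\rho^d$ satisfies
\begin{equation}
\label{eq:exponents}
\theta\le1/2,\qquad N\le\theta^{-(1+\epsilon)},\qquad\Lambda^d\le\theta^{-(2+\epsilon)} .
\end{equation}
Take $\Omega$ from Lemma~\ref{lma:sample}, and put $W_0=1+2C_1d^4$. Let $w_0$ be a word clearing all chains with at most $4W_0^2$ vertices. Such a word exists: go through the finitely many pairs of a chain and a starting vertex, each time appending, if necessary, letters which lead out of that chain. None of these choices depends on $n$.

Given $n$, let $p$ be the least positive integer with $\theta^pn\le1$. Our list consists of the words $\Phi_\omega(w_0)$, where $\omega$ ranges over the $N^p$ concatenations of $p$ members of $\Omega$. By~\eqref{eq:exponents} and Theorem~\ref{theo:reduction}(i), there are $O(n^{1+\epsilon})$ words, each of even length at most $\Lambda^{dp}(|w_0|+1)=O(n^{2+\epsilon})$.

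Let $|u|\le n$. Applying Lemma~\ref{lma:sample} $p$ times, we see that the average of $\wt{\Gamma_\omega(u)}$ over these $\omega$ is at most $\theta^pn+2C_1d^4\le W_0$. So, for at least half of them, $\Gamma_\omega(u)$ has weight at most $2W_0$, and hence at most $4W_0^2$ vertices. For each such $\omega$, the word $w_0$ clears $\Gamma_\omega(u)$, whence $\Phi_\omega(w_0)$ clears $u$.

It remains to bound the space used. The current $\omega$ occupies $O(p\log N)=O(\log n)$ bits. By~\eqref{eq:Phi}, $|\Phi(w)|$ is an affine function of $|w|$, so the length of any of the intermediate words in the definition of $\Phi_\omega(w_0)$ can be recomputed from $\omega$ in space $O(\log n)$. Again by~\eqref{eq:Phi}, the letter at a given position of $\Phi(w)$ is either determined by that position and $|w|$, or is a copy of a letter of $w$ whose position is found by a constant number of arithmetic operations. To print a letter, we thus descend through the $dp$ levels, keeping just the current level and position.
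\end{proof}

\begin{RestateMain}
There is a deterministic algorithm which, given $n$, uses space $O(\log n)$ and prints a universal traversal sequence for $n$-cycles of length $n^{3+o(1)}$.
\end{RestateMain}
\begin{proof}
First fix $\epsilon\in(0,1]$, and concatenate the words provided by Theorem~\ref{theo:list} for chains with at most $2n$ vertices. Given a labelling with period $n$, let $u$ be its restriction to $[-(n-1),n-1]$. Some word on the list clears $u$. When its turn comes, the walk from $0$ is at an even vertex, since all the preceding words have even length. So the walk either has already left $u$, or does so now. In either case, it visits $n$ consecutive integers. We thus have a universal traversal sequence of length $O(n^{3+2\epsilon})$.

To let $\epsilon$ tend to zero, observe that $M$, $d$, $\Omega$ and $w_0$ can all be computed from a rational $\epsilon$. Indeed, \eqref{eq:sample} holds trivially when $\wt v\ge N$, so it need only be checked for finitely many chains, and $\Omega$ can be found by exhaustive search. Given $n$, spend $\lceil\log_2n\rceil$ steps computing these data for $\epsilon=1,\frac12,\frac13,\dots$ in turn, each time also writing out $N$ and $\lceil\Lambda^d\rceil$ in unary. Use the last value of $\epsilon$ for which the computation has finished, or $\epsilon=1$ for the finitely many $n$ where there is none. This value tends to zero as $n$ grows. The data occupy space $O(\log n)$. By~\eqref{eq:exponents} and the minimality of $p$, the sequence has length at most
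\[
N\Lambda^d(|w_0|+1)(2n)^{3+2\epsilon}=O(n^{3+2\epsilon}\log^3n),
\]
with an absolute implied constant. Hence all counters still have $O(\log n)$ bits, and the length is $n^{3+o(1)}$.
\end{proof}

\end{document}
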